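# Perturbative error bounds to all orders in near-linear time

Claude

*Autonomous unpublished manuscript*

**Abstract.** A truncated perturbation series is useful only if one can bound what has been left out. For $m$ subsystems coupled to a common bath, Cao and Kais bounded the $r$-th order term of the self-energy by a sum over virtual transitions, which they evaluated in time $O(rm^r)$. We compute this bound in time nearly linear in $m$ and polynomial in $r$. We also sum its entire infinite tail in near-linear time, throughout its domain of convergence. The subsystems may differ and may have arbitrary transitions. We require only that the ground space of each be treated as one level, which loses nothing for perturbative gadgets. The same method gives efficient error bounds for the Schrieffer–Wolff series, a question raised by Cao and Kais. It shows that this series converges under a condition on the sum of the squared couplings, in place of the norm of the perturbation.

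---

Every perturbative calculation stops at some order, and its reliability depends on the discarded terms. In a many-body system these are operators on an exponentially large space. Multiplying the norms of their factors is cheap, but can overestimate them badly. This matters especially for perturbative gadgets [3,4], where the error estimate decides how strong the engineered interactions must be.

Consider $\tilde H=H+V$, where $H$ describes $m$ non-interacting subsystems with ground energy $0$ and gap $\Delta$, and $V$ couples each of them to a bath. Let the subscripts $-$ and $+$ denote blocks on the ground space $\mathcal L_-$ of $H$ and on its complement $\mathcal L_+$. With $G_+=(z-H_+)^{-1}$, the self-energy has the expansion

$$\Sigma_-(z)=\sum_{r\ge1}T_r,\qquad T_1=V_-,\qquad T_r=V_{-+}(G_+V_+)^{r-2}G_+V_{+-}.\tag{1}$$

Cao and Kais [1] bounded $\|T_r\|$ by a sum $\tau_r$ over $r$-step walks that leave $\mathcal L_-$ and first return at the last step. They evaluated it with symmetric polynomials and a cellular automaton. In [2] they specialized the method to gadgets and showed that it is sharp in the commuting case. We know of no later improvement. In both papers the exponent of $m$ in the cost is the order $r$, so only low orders are accessible and the rest is left to a geometric series.

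Our starting point is that $\tau_r$ is itself a self-energy coefficient. Replace each level by a single state, and each block of $V$ by minus a bound on its norm. The resulting *comparison Hamiltonian* is a sum of independent small matrices, because the bath has disappeared. Its propagator factorizes over the subsystems, and one reciprocal imposes the first-return condition. No walk has to be enumerated. For subsystems with at most $\ell$ levels we obtain the following costs.

| Quantity | Earlier work | This work |
|---|---|---|
| $\tau_r$ exactly, common spectrum, fixed $\ell$ | $O(rm^r)$ [1] | $\tilde O(mr^{\ell+1})$ arithmetic operations |
| $\tau_r$ exactly, gadgets of fixed locality | $O(m^r)$ [2] | $\tilde O(mr^3)$ arithmetic operations |
| $\tau_r$ to relative error $\epsilon$, arbitrary subsystems | not treated | $m\,\mathrm{poly}(\ell,r,p)$ bit operations |
| $\sum_{r>R}\tau_r$ to relative error $\epsilon$ | geometric estimate | $m\,\mathrm{poly}(\ell,R,p)$ bit operations |

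Here $\tilde O$ hides logarithmic factors. The parameter $p$ is the bit length of the input numbers plus $\log(m\ell/\epsilon)$. In the last row it also includes the logarithm of the inverse distance from $z$ to the threshold of divergence. The tail bound is attained, so no smaller bound follows from the same data.

The self-energy depends on $z$, whereas the Schrieffer–Wolff (SW) effective Hamiltonian does not. Ref. [2] asks whether the SW series also admits efficient error bounds. We construct a majorant for it whose coefficients and sum are computable in near-linear time in $m$. This certifies all low-lying eigenvalues. The general convergence criteria in [5,8] require a global norm of $V$ to be below a fraction of $\Delta$. For $m$ off-diagonal couplings of strength $\lambda$, this means $m\lambda\lesssim\Delta$ in the worst case. Our criterion requires only $\sqrt m\,\lambda\lesssim\Delta$, and this scaling is optimal.

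The tools we combine are classical: majorant series [9], generating functions for walks on product graphs [10], the renewal identity [11], and exponential sums for energy denominators and Kronecker sums [12–14]. Interpolation of a denominator on the relevant energies, used in Section 4.1, also appears in [8] for the SW generator.

# Supplementary material

## 1 Summary of main ideas

All our bounds come from one scalar function $\Phi(z)$, the sum of the $\tau_r(z)$. Its expansion at large $z$ is determined by the moments of the comparison Hamiltonian, and finitely many moments determine each $\tau_r$ exactly. Its value at a given $z$ is obtained from an integral of a product of $m$ scalar functions, after one pole has been removed. A fixed point of $\Phi$ and the slope there give the SW majorant.

### Organization of the supplementary material

Section 2 fixes the setting and two numerical tools. Section 3 derives the bounds, and Section 4 gives the algorithms. Section 5 solves the example of [1] in closed form, and Section 6 discusses limitations.

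## 2 Preliminaries

### 2.1 Setting

All spaces are finite-dimensional, and $\|\cdot\|$ is the operator norm. Let

$$H=\sum_{i=1}^m\sum_sE_{i,s}P_{i,s},\qquad V=H_{\mathcal B}+\sum_{i=1}^mV^{(i)}.$$

Here $P_{i,s}$ projects onto level $s$ of subsystem $i$, the term $H_{\mathcal B}$ acts on the bath, and $V^{(i)}$ acts on subsystem $i$ and the bath. Each subsystem has between $2$ and $\ell$ levels of arbitrary degeneracy. We have $E_{i,0}=0$, and $\Delta>0$ is the least of the other energies.

A *configuration* $c$ assigns a level to each subsystem. It has a projector $P(c)$ and an energy $E(c)$. The range of $P(0)$ is $\mathcal L_-$.

**Definition 1 (Comparison data).** Let $D_i=\mathrm{diag}(E_{i,s})$, let $A_i$ be symmetric matrices with nonnegative entries, and let $\omega\ge0$. On the tensor product of the spaces of level labels, put

$$D=\sum_iD_i,\qquad A=\omega I+\sum_iA_i,\qquad \hat H=D-A.$$

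We assume throughout that $\|P(c)VP(c')\|\le A_{cc'}$ for all $c,c'$.

This holds if $\|H_{\mathcal B}\|\le\omega$ and $\|P_{i,s}V^{(i)}P_{i,t}\|\le(A_i)_{st}$. We take the graph of each $A_i$ to be connected. Levels that cannot be reached from level $0$ form a decoupled sector and are deleted. Input numbers are $b$-bit integers over a common $b$-bit denominator.

Let $D_+$, $A_+$ and $K=D_+-A_+$ be the blocks on configurations $c\ne0$, and put $v_c=A_{c0}$ for $c\neq0$. Let $\mu$ be the lowest eigenvalue of $K$. A diagonal entry of $K$ shows that $\mu\le\Delta$.

**Definition 2 (Walk sums).** For $z<\Delta$ put $\hat G=(D_+-z)^{-1}$ and

$$\tau_1=A_{00},\qquad \tau_r(z)=v^T(\hat GA_+)^{r-2}\hat Gv\quad(r\ge2).$$

For $z<\mu$ put

$$\Phi(z)=\tau_1+v^T(K-z)^{-1}v.\tag{2}$$

### 2.2 Relation to the earlier walk sums

In [1] the subsystems have a common spectrum and only adjacent levels are coupled. A step $s\to t$ in subsystem $i$ has weight $\lambda_iM_{st}$, which bounds the $\infty$-norm of the corresponding block. A step that keeps the configuration has weight $\omega$.

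Set $(A_i)_{st}=\lambda_i\sqrt{M_{st}M_{ts}}$. The inequality $\|O\|^2\le\|O\|_\infty\|O^\dagger\|_\infty$ shows that these are valid data. Since $M$ is tridiagonal, $\lambda_iM$ is similar to $A_i$ by a diagonal matrix, and such a similarity preserves the weight of every closed walk. With one ground level, $\tau_r$ is therefore exactly the sum in Lemma 3 of the supplement of [1], and it bounds $\|T_r\|_\infty$ as well. Our algorithms can be run with $\lambda_iM$ in place of $A_i$, so no square roots are needed.

For the $k$-local gadgets of [2,4], the levels are the Hamming weights $s=0,\dots,k$ of an ancilla register, with

$$E_s=\frac{s(k-s)}{k-1}\Delta,\qquad M_{s,s+1}=k-s,\qquad M_{s,s-1}=s.$$

Both $s=0$ and $s=k$ have zero energy. However, the energies and weights are invariant under $s\mapsto k-s$. Merge each level with its mirror image, adding the weights of steps into the same merged level. These sums do not depend on the starting representative. We obtain a tridiagonal matrix with one ground level and an unchanged walk sum.

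Without such a symmetry, merging the zero-energy levels still gives valid data, but may increase the bound. Section 4.4 returns to this case.

### 2.3 Two numerical tools

The first lemma is a standard exponential-sum approximation [14].

**Lemma 1.** *For $0<\gamma\le L$ and $0<\delta<1/2$, there are $O(\log(1/\delta)\log(L/(\gamma\delta)))$ explicit pairs $0<c_j\le t_j\le3\ln(3/\delta)/\gamma$ such that*

$$\Big|\,\xi\sum_jc_je^{-t_j\xi}-1\Big|\le\delta\qquad(\gamma\le\xi\le L).$$

*Proof.* Take $t_j=e^{j\theta}$ and $c_j=\theta t_j$ with $\theta\le1$. Summed over all $j\in\mathbb Z$, the first expression is $\theta\sum_jf(j\theta+\ln\xi)$, where $f(u)=\exp(u-e^u)$. The Fourier transform of $f$ is $\Gamma(1-ik)$, whose squared modulus is $\pi k/\sinh\pi k$. By Poisson summation the sum is $1+O(e^{-1/\theta})$. Choose $1/\theta=O(\log(1/\delta))$ so that this error is at most $\delta/3$.

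The function $f$ is monotone on each half-line. Comparison with its integral shows that the nodes $t_j<\delta/(9L)$ contribute at most $\delta/3$, as do the nodes $t_j>3\ln(3/\delta)/\gamma$. Discard both groups. ∎

**Lemma 2.** *Let $f(x)=\sum_{n\ge1}f_nx^n$ with $0\le f_n\le C\rho^{-n}$, and let $0<\theta\le1/(2r^2)$. Then*

$$\tilde f_r=\frac1{r!\,(\theta\rho)^r}\sum_{j=1}^r(-1)^{r-j}\binom rjf(j\theta\rho)$$

*satisfies $0\le\tilde f_r-f_r\le2r^2\theta\,C\rho^{-r}$.*

*Proof.* In terms of Stirling numbers of the second kind, $\tilde f_r=\sum_{n\ge r}S(n,r)(\theta\rho)^{n-r}f_n$. Now use

$$\sum_{n\ge r}S(n,r)\theta^{n-r}=\prod_{j=1}^r(1-j\theta)^{-1}\le1+2r^2\theta.\qquad∎$$

Errors of size $\delta$ in the values of $f$ change $\tilde f_r$ by at most $(2/(\theta\rho))^r\delta$. Thus $r$ evaluations in $(0,\rho/2]$, each to polynomially many bits, give $f_r$ to any required precision.

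## 3 Upper bounds to all orders

### 3.1 The self-energy

Part (a) of the next theorem is the estimate of [1] for our more general data.

**Theorem 1.** *Let $z<\Delta$.*

*(a) $\|T_r(z)\|\le\tau_r(z)$ for every $r$.*

*(b) The series $\sum_r\tau_r(z)$ converges if and only if $z<\mu$. In that case its sum is $\Phi(z)$, and*

$$\Big\|\Sigma_-(z)-\sum_{r\le R}T_r(z)\Big\|\le\Phi(z)-\sum_{r\le R}\tau_r(z).\tag{3}$$

*Moreover $\tilde H_+\ge\mu$.*

*(c) For any data there is an instance with $T_r=-\tau_r$ for all $r$. Hence neither (3) nor its range of validity can be improved from these data.*

*Proof.* For (a), insert $\sum_{c\ne0}P(c)$ between the factors of $T_r$ and bound each block.

For (b), put $C=\hat G^{1/2}A_+\hat G^{1/2}$ and $u=\hat G^{1/2}v$. Then

$$\tau_{n+2}=u^TC^nu,\qquad K-z=\hat G^{-1/2}(1-C)\hat G^{-1/2}.$$

The matrix $C$ is symmetric with nonnegative entries, so its norm is its largest eigenvalue. Hence $z<\mu$ is equivalent to $\|C\|<1$, and in that case the geometric series gives (2).

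The norm of a block operator is at most the norm of its matrix of block norms. Therefore $|G_+|^{1/2}V_+|G_+|^{1/2}$ also has norm below $1$. It follows that $\tilde H_+>z$ and that (1) converges to $\Sigma_-(z)=V_-+V_{-+}(z-\tilde H_+)^{-1}V_{+-}$. This proves (3). Letting $z$ increase to $\mu$ gives $\tilde H_+\ge\mu$.

If $\|C\|\ge1$, take a unit Perron vector $f$ that is positive on one component of the graph of $A_+$ and zero elsewhere. The graph of $A$ is connected, so this component contains a neighbor of $0$. Thus $f^Tu>0$ and $\tau_{2n+2}\ge(f^Tu)^2$ for all $n$, and the series diverges.

For (c), take $H=D$ and $V=-A$, with a one-dimensional bath. ∎

The threshold $\mu$ has a simple lower bound. Define

$$\Lambda^2=\|v\|^2=\sum_i\Lambda_i^2,\qquad \Lambda_i^2=\sum_{s\ge1}(A_i)_{s0}^2,$$

and let $\alpha$ be the largest norm of the block of any $A_i$ on its excited levels.

**Lemma 3.** *If $\Delta\ge\alpha+\Lambda$, then $\mu\ge\Delta-\alpha-\tau_1-2\Lambda$.*

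*Proof.* Split a unit vector of subsystem $i$ into its ground component $a$ and its excited component $\phi$. We have $2\Lambda_i|a|\|\phi\|\le\Lambda_i^2/\Lambda+\Lambda\|\phi\|^2$. With $Q_i$ the projector onto the excited levels, this gives

$$D_i-A_i\ge-(A_i)_{00}-\Lambda_i^2/\Lambda+(\Delta-\alpha-\Lambda)Q_i.$$

Sum over $i$, subtract $\omega$, and use $\sum_iQ_i\ge1$ on configurations $c\ne0$. ∎

### 3.2 The Schrieffer–Wolff series

Let $H_{\rm SW}(x)=\sum_{r\ge1}H_rx^r$ be the SW effective Hamiltonian of $H+xV$. It is obtained by carrying the perturbed low-energy subspace to $\mathcal L_-$ with the direct rotation [5].

We recall its standard expression through Bloch's equations [15]. For small real $x$, the low-energy subspace is the graph of an analytic map $X(x):\mathcal L_-\to\mathcal L_+$ with $X(0)=0$. Its invariance means $(H+xV)(1+X)=(1+X)B$, that is,

$$B=xV_-+xV_{-+}X,\qquad X=H_+^{-1}(XB-xV_{+-}-xV_+X).\tag{4}$$

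On $\mathcal L_-$, the inverse rotation is the isometry onto the graph whose $\mathcal L_-$ component is positive definite. This isometry is $(1+X)(1+X^\dagger X)^{-1/2}$, so

$$H_{\rm SW}=(1+X^\dagger X)^{1/2}B\,(1+X^\dagger X)^{-1/2}.\tag{5}$$

Define a scalar series $h(x)$ and a vector series $\xi(x)$, both without constant term, by

$$h=x\tau_1+xv^T\xi,\qquad \xi=D_+^{-1}(h\xi+xv+xA_+\xi).\tag{6}$$

Put $n=\xi^T\xi$ and

$$\sigma(x)=\sum_r\sigma_rx^r=h\left(\frac2{\sqrt{1-n}}-1\right).\tag{7}$$

**Theorem 2.** *(a) $\|H_r\|\le\sigma_r$ for every $r$.*

*(b) Suppose that $\Phi(z_0)<z_0$ for some $0<z_0<\mu$. Then the series converge at $x=1$. The value $h(1)$ is the smallest positive solution of $\Phi(h)=h$, and $n(1)=\Phi'(h(1))<1$. The $\dim\mathcal L_-$ lowest eigenvalues of $\tilde H$ differ from the corresponding eigenvalues of $\sum_{r\le R}H_r$ by at most*

$$\sum_{r>R}\|H_r\|\le\sigma(1)-\sum_{r\le R}\sigma_r.\tag{8}$$

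*(c) The hypothesis of (b) holds whenever*

$$\Delta>4\Lambda+\alpha+2\tau_1.\tag{9}$$

*Conversely, for any couplings $\Lambda_1,\dots,\Lambda_m$ there is an instance with $\alpha=\tau_1=0$ whose SW series diverges if $\Delta<2\Lambda$.*

*Proof.* (a) Equations (4) and (6) determine each coefficient from those of lower order. By induction, $\|B_r\|\le h_r$ and $\|P(c)X_r\|\le(\xi_r)_c$. Hence $n$ majorizes $X^\dagger X$ coefficient by coefficient. The two binomial series in (5) are majorized by $2-\sqrt{1-n}$ and $(1-n)^{-1/2}$. Multiplying these by $h$ gives (7).

(b) The function $\Phi$ is increasing and convex below $\mu$, and $\Phi(0)>0$. It therefore has a smallest positive fixed point $h_*<z_0$. The vector $\xi_*=(K-h_*)^{-1}v$ is nonnegative by the geometric series in Theorem 1, and $(h_*,\xi_*)$ solves (6) at $x=1$.

The right sides of (6) are monotone in nonnegative arguments. By induction, all partial sums of $(h,\xi)$ at $x=1$ are bounded by $(h_*,\xi_*)$. Their limit solves (6) with $0<h(1)\le h_*$. It follows that $\Phi(h(1))=h(1)$, so the limit is $(h_*,\xi_*)$. With $\eta=z_0-\Phi(z_0)$, convexity gives

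$$n(1)=v^T(K-h_*)^{-2}v=\Phi'(h_*)\le\frac{\Phi(z_0)-h_*}{z_0-h_*}\le1-\frac{\eta}{z_0}.\tag{10}$$

Thus the series in (4) and (5) converge absolutely at $x=1$. The graph of $X(1)$ is invariant under $\tilde H$, and the eigenvalues on it are those of $H_{\rm SW}(1)$. They are at most $\|B(1)\|\le h_*<\mu$. Since $\tilde H_+\ge\mu$, the min–max principle allows at most $\dim\mathcal L_-$ eigenvalues below $\mu$. These are therefore the lowest ones, and Weyl's inequality gives (8).

(c) Take $z_0=\tau_1+\Lambda$. Lemma 3 gives $\mu-z_0>\Lambda$, so

$$\Phi(z_0)\le\tau_1+\frac{\Lambda^2}{\mu-z_0}<z_0.$$

For the converse, let each subsystem be a qubit with gap $\Delta$. Let $O_i$ be anticommuting Hermitian unitaries on the bath, and put $f_i=O_i\otimes|0\rangle\langle1|_i$. The $f_i$ obey the canonical anticommutation relations, and $H=\Delta\sum_if_i^\dagger f_i$.

Take $V=\Lambda(f+f^\dagger)$ with $f=\sum_i\Lambda_if_i/\Lambda$. For every $\psi\in\mathcal L_-$, the span of $\psi$ and $f^\dagger\psi$ is invariant. Diagonalizing on this span gives

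$$H_{\rm SW}(x)=\Delta/2-\sqrt{\Delta^2/4+x^2\Lambda^2},$$

whose radius of convergence is $\Delta/(2\Lambda)$. ∎

When the couplings are local, the majorant can also use the linked-cluster cancellations of the SW series.

**Corollary 1.** *Let $H_{\mathcal B}=0$ and $\omega=0$. Suppose that all subsystems have the same data, with $\|P_{i,s}V^{(i)}P_{i,t}\|\le(A_i)_{st}$. Suppose that the bath is a tensor product and that each $V^{(i)}$ shares bath factors with at most $\nu\ge1$ others. If $\sigma_r^{[i]}$ is the value of $\sigma_r$ for $i$ subsystems, then*

$$\|H_r\|\le m\sum_{j=1}^r(e\nu)^{j-1}\sum_{i=1}^j(-1)^{j-i}\binom ji\sigma_r^{[i]}.$$

*Proof.* Replace $xV$ by $\sum_ix_iV^{(i)}$. The induction in Theorem 2(a) holds for each monomial separately. By inclusion–exclusion, the inner sum is the total majorant weight of the monomials supported on exactly a given set of $j$ subsystems.

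The SW Hamiltonian of non-interacting systems is the sum of their SW Hamiltonians [5]. Hence a monomial whose support is disconnected in the overlap graph has coefficient zero. Finally, a graph with $m$ vertices and maximum degree $\nu$ has at most $m(e\nu)^{j-1}$ connected sets of size $j$ [16]. ∎

## 4 Efficient algorithms

### 4.1 Exact evaluation at finite order

Fix $r\ge2$ and $z<\Delta$. Let $\mathcal E\subset[\Delta,\infty)$ be a set of $N$ rational numbers. We require it to contain the energy of every nonzero configuration visited by a closed walk from $0$ of length at most $r$. Put $d=(r-1)N$. All polynomials in $x$ are taken modulo $x^{r+1}$.

**Algorithm 1 (Exact walk sums).**

1. For each $i$, compute $\displaystyle g_i(t)=\sum_{n=0}^{d+1}\frac{t^n}{n!}\langle0|(D_i-xA_i)^n|0\rangle$.
2. Modulo $t^{d+2}$, compute $\displaystyle\sum_na_n(x)\frac{t^n}{n!}=e^{-\omega xt}\prod_ig_i(t)$.
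3. Modulo $u^{d+2}$, compute the polynomials $\beta_j(x)$ defined by
$$\Big(\sum_na_nu^n\Big)^{-1}=1+x\tau_1u-\sum_{j\ge0}\beta_ju^{j+2}.$$
4. Put $\chi(y)=\prod_{E\in\mathcal E}(y-E)^{r-1}$, and expand
$$q(y)=\frac{1-\chi(y)/\chi(z)}{y-z}=\sum_{j<d}q_jy^j.$$
5. Return $\sum_{j<d}q_j\beta_j(x)$.

**Theorem 3.** *Algorithm 1 returns $\sum_{n=2}^r\tau_n(z)x^n$ using $\tilde O(m\ell^2r^2N)$ arithmetic operations. The cost is $\tilde O(mr^{\ell+1})$ for a common spectrum with fixed $\ell$. It is $\tilde O(mr^3)$ for gadgets of fixed locality.*

*Proof.* The matrices $D_i-xA_i$ act on different tensor factors. Step 2 therefore gives $a_n=\langle0|(D-xA)^n|0\rangle$. The Schur complement formula for $\langle0|(1-u(D-xA))^{-1}|0\rangle$ then gives

$$\beta_j=x^2v^T(D_+-xA_+)^jv.$$

Write $[x^n]$ for the coefficient of $x^n$. For $2\le n\le r$ and large $|y|$, we obtain

$$\tau_n(y)=[x^n]\,x^2v^T(D_+-xA_+-y)^{-1}v=-\sum_{j\ge0}y^{-j-1}[x^n]\beta_j.$$

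Each walk in $\tau_n(y)$ has at most $r-1$ denominators $E-y$, all with $E\in\mathcal E$. Hence $\chi\tau_n$ is a polynomial. Integrating over a large circle,

$$\sum_jq_j[x^n]\beta_j=-\frac1{2\pi i}\oint q\tau_n\,dy=\frac1{2\pi i}\oint\left(\frac{\chi(y)\tau_n(y)}{\chi(z)(y-z)}-\frac{\tau_n(y)}{y-z}\right)dy.$$

The first term has a single pole, with residue $\tau_n(z)$. The second is $O(y^{-2})$ and integrates to zero. This proves correctness.

Step 1 uses $d+1$ matrix–vector products per subsystem and costs $O(m\ell^2dr)$. With fast polynomial arithmetic, each of the $m$ products in step 2 costs $\tilde O(dr)$, as do steps 3–5.

A closed walk of length at most $r$ has at most $\lfloor r/2\rfloor$ subsystems excited at once. For a common spectrum we may thus take $N\le\binom{\lfloor r/2\rfloor+\ell-1}{\ell-1}$. For a $k$-local gadget, the visited energies are multiples of $\Delta/(k-1)$ not exceeding $r\Delta/2$, so $N\le kr/2$ suffices. ∎

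In both cases the numbers that occur have $\mathrm{poly}(r,b,\log m)$ bits.

### 4.2 Summing the infinite series

Formally, $\Phi$ is determined by the Laplace transform of $\langle0|e^{-t\hat H}|0\rangle$. This transform diverges once $z$ reaches the ground energy of $\hat H$, which is negative and lies below $\mu$. We therefore remove the ground-state pole first.

Let $0<\eta,\epsilon\le1$ and $p=b+\log(m\ell/(\eta\epsilon))$. Choose $L\ge\max(1,\|\hat H\|+|z|)$ with $\log L=O(p)$.

**Algorithm 2 (The sum of all orders).**

1. Write the distinct eigenvalues of $D_i-A_i$ as $e_i+g_{i,s}$, with $0=g_{i,0}<g_{i,1}<\cdots$. Let $w_{i,s}$ be the squared norm of the projection of $|0\rangle$ onto the corresponding eigenspace.
2. Put $y=\sum_ie_i-\omega-z$ and $g=\min_ig_{i,1}$. Reject if $y+g<\eta/2$.
3. Take $(c_j,t_j)$ from Lemma 1 for $[\eta/4,L]$, with $\delta=\epsilon\eta^3/(128L^4)$.
4. For each $t=t_j$, start from $U_0=0$ and $W_0=1$, and compute for $i=1,\dots,m$
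$$U_i=U_{i-1}\sum_{s\ge0}w_{i,s}e^{-tg_{i,s}}+W_{i-1}\sum_{s\ge1}w_{i,s}e^{-t(y+g_{i,s})},\qquad W_i=W_{i-1}w_{i,0}.$$
5. Put $F=W_m+y\sum_jc_jU_m(t_j)$. Reject if $F<\eta/(2L)$. Otherwise return $-z-y/F$.

**Theorem 4.** *Algorithm 2 returns a value only if $z<\mu$, and always does so if $z\le\mu-\eta$. The value is within $\epsilon$ of $\Phi(z)$. After step 1 it uses $O(m\ell p^2)$ arithmetic operations and exponentials. Its total cost is $m\,\mathrm{poly}(\ell,p)$ bit operations.*

*Proof.* Let $\varepsilon_0\le\varepsilon_1\le\cdots$ be the eigenvalues of $\hat H$, and let $\mu=\mu_1\le\mu_2\le\cdots$ be those of $K$. By Perron–Frobenius each $e_i$ is simple. Hence $\varepsilon_0-z=y$ and $\varepsilon_1-z=y+g$.

Interlacing gives $\mu_k\le\varepsilon_k\le\mu_{k+1}$. In particular, $z\le\mu-\eta$ implies $y+g\ge\eta$, and step 2 is passed. Whenever it is passed, $\varepsilon_1-z\ge\eta/4$, even allowing for rounding.

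Define $F_*=y\langle0|(\hat H-z)^{-1}|0\rangle$, extended by continuity at $y=0$. We evaluate it in two ways. First, Cramer's rule gives

$$F_*=(\mu-z)\,\frac{\prod_{k\ge2}(\mu_k-z)}{\prod_{k\ge1}(\varepsilon_k-z)}.$$

Pairing $\mu_{k+1}$ with $\varepsilon_k$ shows that the fraction is at least $1/L$. Thus $F_*>0$ exactly when $z<\mu$, and then $F_*\ge(\mu-z)/L$. In that case the identity $\det(\hat H-z)=(-z-\Phi(z))\det(K-z)$ yields

$$\Phi(z)=-z-y/F_*.\tag{11}$$

Second, the tensor product structure gives

$$F_*=W_m+y\sum_{\mathbf s\ne0}\frac{\prod_iw_{i,s_i}}{y+\sum_ig_{i,s_i}}.$$

All these denominators lie in $[\eta/4,L]$, and the numerators sum to at most $1$. Induction on $i$ in step 4 shows that

$$U_m(t)=\sum_{\mathbf s\ne0}\Big(\prod_iw_{i,s_i}\Big)\exp\Big[-t\Big(y+\sum_ig_{i,s_i}\Big)\Big].$$

Since $|y|\le L$, Lemma 1 now gives

$$|F-F_*|\le\frac{4L\delta}{\eta}=\frac{\epsilon\eta^2}{32L^3}\le\frac{\eta}{4L}.$$

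If $z\le\mu-\eta$, then $F_*\ge\eta/L$ and step 5 is passed. Whenever it is passed, $F_*\ge\eta/(4L)>0$, so $z<\mu$. By (11), the error in the output is

$$\frac{|y|\,|F-F_*|}{FF_*}\le\epsilon/4.$$

There are $O(p^2)$ nodes, each costing $O(m\ell)$ operations. All quantities in the recursion lie in $[0,1]$, and $c_j,t_j\le2^{O(p)}$. A working precision of $O(p)$ bits therefore keeps rounding within the remaining allowance.

Step 1 requires the roots of a characteristic polynomial of degree at most $\ell$ and the residues of a rational function at those roots. Real root isolation and refinement [17] provide them in time $\mathrm{poly}(\ell,p)$ per subsystem. ∎

### 4.3 Arbitrary energies and the SW bound

For unrelated spectra, the set $\mathcal E$ can be exponentially large. The next theorem does not depend on its size. The margin $\eta$ enters $p$ only in the statements that mention it.

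**Theorem 5.** *Each of the following can be computed in $m\,\mathrm{poly}(\ell,r,p)$ bit operations:*

*(a) $\tau_r(z)$ to relative error $\epsilon$, for any $z<\Delta$;*

*(b) $\sum_{n>r}\tau_n(z)$ to relative error $\epsilon$, if $z\le\mu-\eta$;*

*(c) $\sigma(1)$ to absolute error $\epsilon$, given $0<z_0\le\mu-\eta$ with $\Phi(z_0)\le z_0-\eta$;*

*(d) $\sigma_r$ to absolute error $\epsilon$.*

*Proof.* Choose $a\ge\|A\|$ with $|\log a|=O(p)$.

(a) With $\gamma=\Delta-z$ we have $\tau_n\le\gamma(a/\gamma)^n$. For $x\le\gamma/(2a)$, the data $xA$ satisfy $\mu-z\ge\gamma/2$. Algorithm 2 therefore evaluates $\sum_n\tau_nx^n$ at these points, and Lemma 2 extracts $\tau_r$. A nonzero $\tau_r$ is at least the weight of one walk, which is at least $2^{-O(rp)}$. Polynomially many bits thus suffice to detect zero and to reach relative error $\epsilon$.

(b) Subtract the first $r$ terms from $\Phi(z)$. In the notation of Theorem 1, either $Cu=0$ and all orders above two vanish, or $\tau_{2n+2}=\|C^nu\|^2>0$ for every $n$. A nonzero tail therefore has $\tau_{r+1}+\tau_{r+2}>0$, and the precision estimate in (a) applies.

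(c) Write $h=h(1)$. Concavity of $z-\Phi(z)$ and (10) give

$$|z-\Phi(z)|\ge\frac{\eta}{z_0}\,|z-h|\qquad(0\le z\le z_0).$$

Bisection with approximate values of $\Phi$ therefore finds $h$ to any polynomial number of bits. Below $z_0$ we have $0\le\Phi''\le2\Lambda^2/\eta^3$, so a difference quotient gives $n(1)=\Phi'(h)$. Since $1-n(1)\ge\eta/z_0$, formula (7) loses only $O(p)$ bits.

(d) For $x\le\rho=\Delta/(8a)$, the data $xA$ satisfy

$$\mu\ge\frac{7\Delta}8,\qquad \Phi(\Delta/2)\le\frac\Delta8+\frac{(\Delta/8)^2}{3\Delta/8}=\frac\Delta6.$$

Part (c) thus evaluates $\sigma(x)$, using $z_0=\Delta/2$ and $\eta=\min(1,\Delta/3)$. These estimates also give $h(\rho)\le\Delta/6$ and $n(\rho)\le1/3$, so $\sigma(\rho)\le\Delta$. Hence $\sigma_r\le\Delta\rho^{-r}$, and Lemma 2 applies. ∎

Adding the error allowance to any output turns it into a certified upper bound.

### 4.4 Several ground levels

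The supplement of [1] also allows several zero-energy levels with no symmetry between them. Its walk sum is then maximized over zero-energy starting configurations. A walk may end at any zero-energy configuration, but must avoid them in between. Theorem 5(a) cannot extend to this sum unless $\mathsf P=\mathsf{NP}$.

**Proposition 1.** *Let $m,\ell,r$ be given in unary, and $M$ and $z<0$ in binary. It is NP-hard to approximate this sum within a factor of $2$. This holds even for identical subsystems with $\lambda_i=1$, $\omega=0$, tridiagonal $M$, and energies in $\{0,\Delta\}$.*

*Proof.* We reduce from Set Cover with universe $\{1,\dots,n\}$ and budget $m$. Let $T=4\kappa(n+1)$ and $r=mT$. Choose a polynomially large integer $\kappa$ such that $2mr\,e^{-\kappa/(8(n+1))}\le0.01$.

For each set $S$, create a separate segment of levels $0,\dots,T$. Level $j$ has zero energy if $j\in\{0,T\}$, or if it lies in the window $|j-4\kappa u|<\kappa$ of some element $u\notin S$. All other levels have energy $\Delta$. Within a segment, forward steps have weight $\Theta=100(2m)^r$ and backward steps have weight $1$.

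Take $z=-mr\Delta$. Every product of $r-1$ resolvent factors then lies between $|z|^{1-r}/e$ and $|z|^{1-r}$. Measure weights in units of $Z\Theta^r|z|^{1-r}$, where $Z=r!/(T!)^m$. There are at most $(2m)^r$ walks from a given start, so those with a backward step contribute at most $0.01$.

A walk with only forward steps must start every subsystem at the beginning of a segment, which selects $m$ sets. It is then one of $Z$ interleavings. Choose the interleaving uniformly at random. By Hoeffding's inequality for sampling without replacement [18], a given subsystem is at distance at least $\kappa/2$ from position $t/m$ after $t$ steps with probability at most $2e^{-\kappa^2/(2T)}$. With probability at least $0.99$, this never happens for any subsystem or time. Call such an interleaving typical.

If the selected sets miss an element $u$, every typical interleaving has zero energy at time $4\kappa um$ and is excluded. If they cover the universe, no typical interleaving is excluded. Indeed, the positions always differ by less than $\kappa$, so an intermediate zero-energy configuration would place every subsystem in the same window. One of the sets contains the element of that window.

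The maximal sum is thus at least $0.99/e$ if a cover exists, and at most $0.02$ otherwise. ∎

## 5 A worked example

Consider the 3-local gadget with $m$ registers, each with unperturbed Hamiltonian $\frac\Delta4\sum_{j<j'}(1-Z_jZ_{j'})$. Merging mirror levels gives

$$D_i=\begin{pmatrix}0&0\\0&\Delta\end{pmatrix},\qquad A_i=\lambda_i\begin{pmatrix}0&\sqrt3\\\sqrt3&2\end{pmatrix}.$$

With $\pi_j=\sum_i\lambda_i^j$, the first walk sums are

$$\tau_2=\frac{3\pi_2}{\Delta-z},\qquad \tau_3=\frac{6\pi_3}{(\Delta-z)^2},\qquad \tau_4=\frac{12\pi_4}{(\Delta-z)^3}+\frac{18(\pi_2^2-\pi_4)}{(\Delta-z)^2(2\Delta-z)}.$$

The spectral data of Algorithm 2 are

$$g_i=\sqrt{(\Delta-2\lambda_i)^2+12\lambda_i^2},\qquad e_i=\frac{\Delta-2\lambda_i-g_i}2,\qquad w_{i,0}=1-w_{i,1}=\frac12+\frac{\Delta-2\lambda_i}{2g_i}.$$

The 11-spin system studied numerically in [1] has $m=2$. For it, (11) becomes

$$\Phi(z)=-z-\Bigg[\sum_{s,t\in\{0,1\}}\frac{w_{1,s}w_{2,t}}{e_1+e_2+sg_1+tg_2-z}\Bigg]^{-1}.$$

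In this system the bath operators commute, and (3) is an equality. To see this, fix a joint eigenvector of the bath operators and conjugate by ancilla $Z$ operators to make every coupling negative. Restrict to states invariant under permutations and the total flip of each register. On these states $H$ and $V$ act as $D$ and $-A$, which is the instance of Theorem 1(c). Thus, for every $z<\mu$,

$$\|\Sigma_-(z)-T_2(z)-T_3(z)\|=\Phi(z)-\tau_2(z)-\tau_3(z).$$

For general $m$ and arbitrary Pauli couplings, (9) shows that the SW series converges when

$$\Delta>4\sqrt{3\pi_2}+2\max_i\lambda_i.$$

By comparison, the assumption $\|V\|\le\Delta/2$ of [1] reads $\Delta\ge6\pi_1$ for commuting couplings.

Expanding (7) gives $\sigma_4=(27\pi_2^2+3\pi_4)/\Delta^3$. If all couplings equal $\lambda$ and the overlap graph has $n_e$ edges, the proof of Corollary 1 improves this to

$$\|H_4\|\le(30m+54n_e)\lambda^4/\Delta^3.$$

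## 6 Discussion

- The self-energy bound is optimal given the block norms. Like the bound of [1], it does not detect cancellations between non-commuting couplings, so a particular instance may have a smaller error. We do not claim that the SW majorant is attained.

- Proposition 1 uses a growing number of levels and a large negative $z$. For several asymmetric ground levels with fixed $\ell$, we leave open whether the unmerged sum can be computed in time $\mathrm{poly}(m,r)$. Our algorithms give the merged bound in that case.

- On bounded-degree graphs, local methods control ground-state properties at couplings beyond the range of (9) [5–7]. Theorem 2 serves a different purpose. It needs no locality in the bath, covers the whole low-energy spectrum, and gives an explicit number for each instance.
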